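\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ci}{\mathscr C^\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RR}{RR}

\title[Quantization and reduction for generic almost complex structures]
{Quantization Commutes with Reduction for Generic Almost Complex Structures}
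\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that quantization commutes with reduction on compact symplectic
manifolds as a canonical isomorphism of vector spaces in every positive
tensor degree. For a generic invariant compatible almost complex
structure, restriction to a regular zero level followed by harmonic
projection identifies the invariant kernel of the Spin$^c$ Dirac operator
with the kernel on the reduction, for all powers of the prequantum line
bundle at once. Without integrability this was known for large powers,
and otherwise only as an equality of indices. The proof also gives a
generic vanishing theorem in every dimension and degree. Its main step
uses high-frequency variations of the almost complex structure to produce
pointwise relations between a kernel and a cokernel. Genericity is
necessary: the map can fail to be injective or surjective arbitrarily near
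a K\"ahler structure, and for circle actions in real dimension at least
six it fails on a $\mathscr C^0$-dense set in each degree of nonnegative
index.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{sec:intro}

We show that, for a generic almost complex structure, the canonical
Guillemin--Sternberg map of a compact symplectic manifold is bijective in
every positive tensor degree. Let a compact connected group $G$ act on a
compact symplectic manifold $M$ with prequantum line bundle $L$, and let
$M_G$ be the reduction at a regular zero level. An invariant compatible
almost complex structure $J$ determines Dirac operators on $M$ and $M_G$,
twisted by the $m$-th power of the line bundle, and a restriction map
from the invariant kernel of the first to the kernel of the second. For a
residual set of $J$ these maps are isomorphisms for all $m\ge1$. Only $J$
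is perturbed: the symplectic form, the action and the connection on $L$
stay fixed. We also show that the statement is false for special $J$.

In the holomorphic setting one can pass from large degrees to small ones
by multiplying sections. Harmonic spinors cannot be multiplied, and we use
a different mechanism. Suppose that a defect survives all small
perturbations of $J$. Its second variation along a rapidly oscillating
perturbation then gives an algebraic relation, at each point of an open
set, between a kernel element and a cokernel element. Each further
oscillation turns a known relation into new ones. A computation in the
Clifford algebra shows that these relations force one of the two elements
to vanish.

For K\"ahler manifolds, the isomorphism on holomorphic sections is the
theorem of Guillemin--Sternberg \cite{GS}. It was extended to higher
cohomology by Teleman, Braverman and Zhang \cite{Teleman,Braverman,Zhang}.
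The symplectic version has been formulated as an equality of indices. In
that form it is due to Meinrenken and Vergne for tori \cite{M96,Vergne}
and to Meinrenken in general \cite{M98}, with an analytic proof by
Tian--Zhang \cite{TZ} and an extension to singular levels by
Meinrenken--Sjamaar \cite{MS}.

The closest earlier result is that of Ma--Zhang \cite[Theorem~0.9]{MZ}:
for each $J$, the canonical map between the Dirac kernels is an
isomorphism when $m$ is large. Hsiao--Ma--Marinescu
\cite[Theorem~6.1]{HMM} gave a version with positivity only near the zero
level. For CR functions and holomorphic sections,
Hsiao--Huang--Ma--Marinescu \cite{HHMM} recently removed all exceptional
degrees by using multiplicativity. They point out that their argument
does not reach the almost complex statement, and they doubt that the
latter holds in all degrees \cite[\S\S~1 and 4.4]{HHMM}. On symplectic
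manifolds, our results confirm this doubt and show that the failure is
confined to a meagre set.

Generic minimality of Dirac kernels has been studied under variations of
the connection or of the Riemannian metric, by Anghel and Maier in
dimension at most four \cite{Anghel,Maier} and by Ammann--Dahl--Humbert
for the spin Dirac operator in all dimensions \cite{ADH}. Metrics with
extra harmonic spinors were found by Hitchin and B\"ar \cite{Hitchin,Baer}.
We borrow from \cite{Anghel,Maier} the scheme of minimizing the kernel and
concluding by unique continuation; compare also Petri's condition in
\cite{Wendl,DW}. The construction of effective potentials in
Section~\ref{sec:examples} adapts the generation of Lie brackets by fast
oscillations in ordinary differential equations \cite{KJ}.

We now fix the hypotheses. Let $(M,\omega)$ be a compact connected
symplectic manifold of dimension $2n\ge2$, and let $L$ be a Hermitian line
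bundle with a Hermitian connection satisfying $\frac{i}{2\pi}R^L=\omega$.
Let a compact connected Lie group $G$ act on $M$ and $L$, preserving the
metric and connection of $L$, and let $\mu:M\to\mathfrak g^*$ be the
Kostant moment map. Write
\[
 P=\mu^{-1}(0),\qquad M_G=P/G,\qquad L_G=(L|_P)/G .
\]

\begin{assumption}\label{ass}
The group $G$ is nontrivial, $0$ is a regular value of $\mu$, and some
point of $P$ has trivial stabilizer.
\end{assumption}

Then $M_G$ is a compact effective symplectic orbifold prequantized by
$L_G$. It is a manifold when $G$ acts freely on $P$.

Let $\J$ be the space of smooth $G$-invariant $\omega$-compatible almost
complex structures, with the $\Ci$ topology. For $J\in\J$ use the metric
$\omega(\cdot,J\cdot)$, and put
\begin{equation}\label{eq:D}
 D_{J,m}=\db_J+\db_J^{\,*}\quad\text{on }\Omega^{0,\bullet}(M,L^m),
\end{equation}
where $\db_J$ is the component of type $(0,1)$ of the covariant exterior
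derivative. Since $d\omega=0$, the operator $\sqrt2\,D_{J,m}$ is the usual
Spin$^c$ Dirac operator \cite{Gauduchon}. Superscripts $+$ and $-$ denote
its restrictions to even and odd forms. A graded space has \emph{pure
parity} if its even or its odd part is zero.

The $J$-invariant bundle $TP\cap JTP$ is a horizontal distribution for
$P\to M_G$, and it induces a compatible structure $J_G$ on $M_G$. The
index of $D^+_{J_G,m}$ is the Riemann--Roch number $\RR(M_G,L_G^m)$.
Evaluating invariant forms on horizontal lifts defines
$r_J:\Omega^{0,\bullet}(M,L^m)^G\to\Omega^{0,\bullet}(M_G,L_G^m)$. With
$\Pi$ the orthogonal projection onto $\Ker D_{J_G,m}$, the canonical map is
\begin{equation}\label{eq:sigma}
 \sigma_{J,m}=\Pi\circ r_J:(\Ker D_{J,m})^G\longrightarrow\Ker D_{J_G,m}.
\end{equation}
It preserves parity.

\begin{theorem}[The canonical map is generically an isomorphism]
\label{thm:main}
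Suppose that Assumption~\ref{ass} holds. For every $m\ge1$, the set $\J_m$
of those $J\in\J$ for which $\sigma_{J,m}$ is bijective and
$\Ker D_{J_G,m}$ has pure parity is open and dense. Consequently, for $J$
in the dense $G_\delta$ set $\bigcap_m\J_m$,
\[
 \sigma_{J,m}:(\Ker D_{J,m})^G\overset{\sim}{\longrightarrow}
 \Ker D_{J_G,m}\qquad\text{for all }m\ge1,
\]
and both sides have dimension $|\RR(M_G,L_G^m)|$.
\end{theorem}

For fixed $J$ the odd kernel vanishes when $m$ is large \cite{BU,MM}. The
next result is the corresponding statement in all degrees. It makes no
assumption on any level of the moment map.

\begin{theorem}[Generic vanishing]\label{thm:vanishing}
Let $G$ be a torus, possibly trivial, acting effectively on $M$. For $J$
in a dense $G_\delta$ subset of $\J$ and every $m\ge1$, the
representations $\Ker D^+_{J,m}$ and $\Ker D^-_{J,m}$ have no weight in
common. In particular, on every compact connected prequantized symplectic
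manifold, a generic compatible almost complex structure satisfies
\[
 \dim\Ker D_{J,m}=|\RR(M,L^m)|\qquad\text{for all }m\ge1 .
\]
\end{theorem}

Genericity cannot be removed from Theorem~\ref{thm:main}.

\begin{theorem}[Failure for special structures]\label{thm:failure}
Suppose that Assumption~\ref{ass} holds, and let $J_0\in\J$ and $m\ge1$.
\begin{enumerate}
\item[(a)] If $\Ker D_{(J_0)_G,m}$ does not have pure parity, then every
$\Ci$ neighborhood of $J_0$ contains a $J\in\J$, equal to $J_0$ near $P$,
for which $\sigma_{J,m}$ is not surjective.
\item[(b)] If $G=S^1$, $n\ge3$ and $\RR(M_G,L_G^m)\ge0$, then every
$\mathscr C^0$ neighborhood of $J_0$ contains a $J\in\J$, equal to $J_0$
near $P$, for which $\sigma_{J,m}$ is not bijective.
\end{enumerate}
\end{theorem}

The inequality in (b) holds for all large $m$. Thus the threshold in the
theorem of Ma--Zhang cannot be chosen independently of $J$, even for a
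linear circle action on $\mathbb P^3$. Our results concern the vector
spaces alone, with no product or unitarity, and we assume throughout that
$\omega$ is nondegenerate on all of $M$.

Section~\ref{sec:prelim} computes the dependence of the Dirac operator on
$J$ and states the results that we import. Section~\ref{sec:rank} proves a
maximal rank theorem, from which Section~\ref{sec:applications} deduces
Theorems~\ref{thm:main} and~\ref{thm:vanishing}.
Section~\ref{sec:examples} contains examples and the proof of
Theorem~\ref{thm:failure}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

The operators \eqref{eq:D}, for all $J$, are restrictions of a single
Hermitian form. This gives exact formulas for their variations. In this
section and the next, $L^m$ is replaced by any equivariant Hermitian line
bundle $E$ with an invariant Hermitian connection $\nabla$, and the Dirac
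operator is written $D_J$ or $D$. The factor $E$ is omitted from pointwise
formulas.

\subsection{A Hermitian form independent of $J$}

Put $V=T^{*0,1}_JM$ and $S=\Lambda V=S^+\oplus S^-$. Write $\alpha_q$ for
the component of degree $q$ of $\alpha\in S$, and
$\alpha_{>0}=\alpha-\alpha_0$. The pointwise and $L^2$ products are
$\langle\cdot,\cdot\rangle$ and $\ip{\cdot,\cdot}$, both linear in the
first variable. The volume form $dv=\omega^n/n!$ does not depend on $J$.
For $\zeta\in V$ and $\ell\in T^{0,1}M$, let
$c(\zeta)=(\zeta\wedge)-(\zeta\wedge)^*$, and let $\iota_\ell$ be
contraction with $\ell$. The map $c$ is real linear, and
\begin{equation}\label{eq:clifford}
 c(\zeta)^*=-c(\zeta),\qquad c(\zeta)^2=-|\zeta|^2,\qquad
 \iota_\ell c(\zeta)+c(\zeta)\iota_\ell=\zeta(\ell).
\end{equation}

On complex covectors, the indefinite Hermitian form
\[
 (\alpha,\beta)=\langle\alpha^{0,1},\beta^{0,1}\rangle
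               -\langle\alpha^{1,0},\beta^{1,0}\rangle
\]
equals $-i\,\omega^{-1}(\alpha,\overline\beta)$, where
$\omega^{-1}(dx,dy)=1$ for $\omega=dx\wedge dy$. It is therefore
independent of $J$. Extend it by determinants to all $E$-valued forms,
different degrees being orthogonal, and set
\begin{equation}\label{eq:Q}
 \Q(\alpha,\beta)=\int_M\bigl((d^\nabla\alpha,\beta)
                      +(\alpha,d^\nabla\beta)\bigr)\,dv .
\end{equation}
This Hermitian form is independent of $J$. For $\beta\in S$, the number
$(\alpha,\beta)$ is the metric product of $\beta$ with the
$(0,\bullet)$ part of $\alpha$. Hence
\begin{equation}\label{eq:QD}
 \Q(u,v)=\ip{D_Ju,v},\qquad u,v\in\Omega^{0,\bullet}(M,E).
\end{equation}

\subsection{Variations of the almost complex structure}

A compatible structure is the same as a Lagrangian subbundle of
$\CC T^*M$ on which $(\cdot,\cdot)$ is positive, namely its bundle of
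$(0,1)$-forms. Given $J\in\J$, the invariant ones are the graphs of the
invariant maps $\phi:V\to\overline V$ of pointwise operator norm less than
one for which $(\phi v,\overline w)$ is symmetric in $v,w\in V$. Denote
the corresponding structure by $J_\phi$. This identifies $\J$ with an open
subset of a Fr\'echet space, so $\J$ is a Baire space.

Let $\hat\phi$ be the derivation of the exterior algebra that equals
$\phi$ on $V$ and zero on $\overline V$. Then $U_\phi=\exp\hat\phi$ maps
$S$ isomorphically onto the $(0,\bullet)$-forms of $J_\phi$. By
\eqref{eq:QD}, the operator $D_\phi=U_\phi^*D_{J_\phi}U_\phi$, which acts
on the fixed bundle $S\otimes E$, satisfies
\begin{equation}\label{eq:Dphi}
 \ip{D_\phi u,v}=\Q(U_\phi u,U_\phi v).
\end{equation}

We mostly use variations of rank one. For an invariant section $\ell$ of
$T^{0,1}M$, define the $(1,0)$-form $\theta_\ell$ by
$(\theta_\ell,\overline w)=w(\ell)$ for $w\in V$, and put
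$\phi_\ell v=v(\ell)\theta_\ell$. Then
\[
 (\phi_\ell v,\overline w)=v(\ell)w(\ell),\qquad
 (\theta_\ell,\theta_\ell)=-|\ell|^2,\qquad
 \hat\phi_\ell=\theta_\ell\wedge\iota_\ell,\qquad \hat\phi_\ell^{\,2}=0 .
\]
Define first-order operators $B=B_\ell$ and $C=C_\ell$ by
\[
 \ip{Bu,v}=\Q(\hat\phi_\ell u,v),\qquad
 \ip{Cu,v}=\Q(\hat\phi_\ell u,\hat\phi_\ell v).
\]
For a small invariant complex function $\kappa$, regarded as a
multiplication operator, \eqref{eq:Dphi} becomes
\begin{equation}\label{eq:exact}
 D_{\kappa\phi_\ell}=D+B\kappa+\overline\kappa B^*+\overline\kappa C\kappa .
\end{equation}

\begin{lemma}[Symbols]\label{lem:symbols}
If $f$ is a real function and $\zeta=\db f$, then
\[
 [D,f]=c(\zeta),\quad [B,f]=-\zeta(\ell)\iota_\ell,\quad
 [B^*,f]=\overline{\zeta(\ell)}\,\iota_\ell^*,\quad
 [C,f]=|\ell|^2\iota_\ell^*c(\zeta)\iota_\ell .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, $\Q(f\alpha,\beta)-\Q(\alpha,f\beta)$ is the integral of
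$(df\wedge\alpha,\beta)-(\alpha,df\wedge\beta)$, where
$df=\zeta+\overline\zeta$. Forms of different bidegrees are orthogonal.
For $\alpha=u$ and $\beta=v$ the integrand is
$\langle c(\zeta)u,v\rangle$. For $\alpha=\hat\phi_\ell u$ and $\beta=v$
it is
\[
 -(\theta_\ell\wedge\iota_\ell u,\overline\zeta\wedge v)
 =-\zeta(\ell)\langle\iota_\ell u,v\rangle .
\]
For $\alpha=\hat\phi_\ell u$ and $\beta=\hat\phi_\ell v$, moving $\zeta$
past $\theta_\ell$ gives
$-(\theta_\ell,\theta_\ell)\langle c(\zeta)\iota_\ell u,\iota_\ell v\rangle$.
Finally, $[B^*,f]=-[B,f]^*$.
\end{proof}

The following combination will appear both as a second variation and as
an effective potential:
\begin{equation}\label{eq:Phi}
 \Phi(\zeta,\ell)=i\Bigl(|\ell|^2-\frac{|\zeta(\ell)|^2}{|\zeta|^2}\Bigr)
 \iota_\ell^*c(\zeta)\iota_\ell,\qquad\zeta\ne0 .
\end{equation}

\subsection{Conormal directions and reduction}\label{subsec:conormal}

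Let $\mathfrak g_x\subset T_xM$ be the tangent space of the orbit, let
$\mathfrak n_x\subset T_x^*M$ be its annihilator, and consider the real
subspace
\[
 N_x=\{\nu^{0,1}:\nu\in\mathfrak n_x\}\subset V_x .
\]
Suppose that $x$ has trivial stabilizer. By the slice theorem, every
$\nu\in\mathfrak n_x$ is the differential at $x$ of an invariant function,
and every vector at $x$ extends to an invariant section supported
arbitrarily near the orbit. A vector in $T_x^{0,1}M$ that annihilates
$N_x$ belongs to $\mathfrak g_x\otimes\CC$. Hence $N_x$ spans $V_x$ over
$\CC$ whenever
\begin{equation}\label{eq:real}
 \mathfrak g_x\cap J\mathfrak g_x=0 .
\end{equation}
Condition \eqref{eq:real} holds for every $J$ if the orbit is isotropic.
Under Assumption~\ref{ass}, the orbits in $P$ are isotropic and have
finite stabilizers. By compactness, \eqref{eq:real} then holds for all $x$
near $P$ and all $J$ near a given one.

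\begin{lemma}[Lifting reduced structures]\label{lem:lift}
Under Assumption~\ref{ass}, the map $J\mapsto J_G$ is continuous. If
compatible structures $J'_j$ on $M_G$ converge to $J_G$, there are
$J_j\in\J$ with $J_j\to J$ and $(J_j)_G=J'_j$ for large $j$.
\end{lemma}
\begin{proof}
Continuity is clear from the definition. Put $H=TP\cap JTP$. For $x\in P$
the splitting $T_xM=H_x\oplus(\mathfrak g_x\oplus J\mathfrak g_x)$ is
$J$-invariant and $\omega$-orthogonal. Write $J'_j=(J_G)_{\phi'_j}$. Lift
$\phi'_j$ to the first summand and extend it by zero on the second. Then
extend it off $P$ using a fixed invariant tubular neighborhood and cutoff.
This gives $\phi_j\to0$. The structure $J_{\phi_j}$ preserves $H$, so its
horizontal distribution is again $H$, and it induces $J'_j$.
\end{proof}

\subsection{Imported results}

Besides standard elliptic theory on compact manifolds and orbifolds, we
use the following facts.

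\begin{theorem}\label{thm:input}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Kirwan \cite{Kirwan}.)} The level $P$ is connected.
\item[(b)] \textup{(Meinrenken \cite{M98}; see also \cite{TZ}.)} Under
Assumption~\ref{ass}, for all $J\in\J$ and $m\ge1$,
\[
 \dim(\Ker D^+_{J,m})^G-\dim(\Ker D^-_{J,m})^G=\RR(M_G,L_G^m).
\]
\item[(c)] \textup{(Unique continuation \cite[Chapter~8]{BW}.)} On a
connected manifold, a solution of an equation of Dirac type that vanishes
on a nonempty open set is zero.
\end{enumerate}
\end{theorem}

Part (c) also applies on a connected effective symplectic orbifold, whose
regular part is connected and dense.

\section{Maximal rank of the bordered Dirac operator}\label{sec:rank}

We treat vanishing and restriction together, by bordering the Dirac
operator with finitely many functionals supported on a submanifold.
Section~\ref{subsec:bordered} states the result and selects structures
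with the smallest kernel. Section~\ref{subsec:oscillation} follows the
kernel and cokernel along oscillating variations and obtains a first
pointwise relation. Section~\ref{subsec:propagation} produces further
relations, and Section~\ref{subsec:conclusion} concludes.

\subsection{The bordered operator}\label{subsec:bordered}

Assume that the curvature of $E$ vanishes nowhere and that $M$ has a free
$G$-orbit. Fix $J_0\in\J$, a sign $\epsilon$, and the following data:
\begin{itemize}
\item a closed invariant submanifold $Z\subset M$ of positive codimension,
possibly empty, with a positive invariant density $dv_Z$;
\item a nonempty invariant open set $O\supset Z$ on which \eqref{eq:real}
holds for all $J$ near $J_0$;
\item linearly independent smooth invariant sections
$\eta_1,\dots,\eta_r$ of $(S^\epsilon\otimes E)|_Z$, where $r\ge0$.
\end{itemize}
Let $W$ be the set of points of $O\setminus Z$ with trivial stabilizer. By
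the principal orbit theorem it is open and dense in $O$. Call $J\in\J$
\emph{admissible} if it equals $J_0$ outside a compact subset of $W$. Put
$k=n+1$, so that $H^k\subset\mathscr C^0$, and
$\rho(u)=\bigl(\int_Z\langle u,\eta_j\rangle\,dv_Z\bigr)_{j}$. For
admissible $J$ we have the Fredholm operator
\begin{equation}\label{eq:A}
 A_J=(D_J^\epsilon,\rho):H^k(S^\epsilon\otimes E)^G\longrightarrow
 H^{k-1}(S^{-\epsilon}\otimes E)^G\oplus\CC^r .
\end{equation}

\begin{proposition}[Maximal rank]\label{prop:rank}
Every neighborhood of $J_0$ in $\J$ contains an admissible $J$ for which
$A_J$ is injective or surjective.
\end{proposition}

When $G$ is trivial and $Z$ is empty, we also allow $M$ to be a compact
connected effective symplectic orbifold, with $O=W$ its regular part. All
local arguments take place in $W$, so the proof is the same.

The adjoint of $A_J$ sends $(v,a)\in(H^{1-k})^G\oplus\CC^r$ to
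$D_Jv+\sum_ja_j\eta_j\delta_Z$, where $\delta_Z$ is integration against
$dv_Z$. An element of its kernel is determined by $v$. Let
$\K_J=\Ker A_J$, and let $\K'_J$ be the space of these $v$. Elements of
$\K_J$ are smooth on $M$. Elements of $\K'_J$ are smooth and annihilated
by $D_J$ on $M\setminus Z$.

Fix an open neighborhood $\mathcal U$ of $J_0$, so small that
\eqref{eq:real} holds on $O$ for all $J\in\mathcal U$. Let $\M$ be the set
of structures minimizing $\dim\K_J$ among the admissible $J\in\mathcal U$.
We shall prove that $\K_J=0$ or $\K'_J=0$ for $J\in\M$.

Let $J\in\M$, let $\ell$ be invariant with compact support in $W$, and let
$\kappa$ be an invariant function. Put $\phi=z\kappa\phi_\ell$. By upper
semicontinuity of the kernel dimension, $J_\phi\in\M$ for small
$z\in\CC$. The kernels of $(D_\phi^\epsilon,\rho)$ and of its adjoint
therefore form smooth vector bundles near $z=0$. Thus every $u\in\K_J$ has
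a \emph{continuation}: a family $u_z$, smooth in $z$, with $u_0=u$ and
$U_\phi u_z\in\K_{J_\phi}$. The same holds for $\K'_J$. By interior
regularity, continuations are smooth in $z$ with values in $\Ci(W)$. Write
\[
 u'=\partial_zu_z|_{z=0},\qquad u''=\partial_{\bar z}u_z|_{z=0}.
\]

\subsection{Oscillating variations}\label{subsec:oscillation}

\begin{lemma}[Response to an oscillation]\label{lem:response}
Let $f$ be an invariant real function with $df\ne0$ on $\supp\ell$. Put
$\zeta=\db f$ and $\kappa=e^{i\lambda f}$. For $u$ in $\K_J$ or $\K'_J$,
one can choose a continuation for each $\lambda\ge1$ so that
\begin{equation}\label{eq:response}
 u'=-e^{i\lambda f}\frac{\zeta(\ell)}{|\zeta|^2}\,c(\zeta)\iota_\ell u
 +O(\lambda^{-1}),\qquad u''=O(\lambda^{-1}),
\end{equation}
uniformly on compact subsets of $W$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $u\in\K_J$. By \eqref{eq:exact}, any continuation satisfies
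\begin{equation}\label{eq:linearized}
 A_Ju'=(-B(e^{i\lambda f}u),0),\qquad
 A_Ju''=(-e^{-i\lambda f}B^*u,0).
\end{equation}
In particular these equations are solvable. Every pair of solutions comes
from a continuation, because we may add to $u_z$ continuations of other
kernel elements multiplied by $z$ or $\bar z$.

By Lemma~\ref{lem:symbols},
$B(e^{i\lambda f}u)=e^{i\lambda f}(Bu-i\lambda\zeta(\ell)\iota_\ell u)$.
Define invariant sections supported in $\supp\ell$ by
\[
 c(\zeta)w_0=\zeta(\ell)\iota_\ell u,\qquad
 ic(\zeta)w_1=-Dw_0-Bu,\qquad ic(\zeta)w_{j+1}=-Dw_j\quad(j\ge1).
\]
For $w=e^{i\lambda f}\sum_{j=0}^p\lambda^{-j}w_j$ with $p\ge1$, we have
$\rho(w)=0$ and
\[
 Dw+B(e^{i\lambda f}u)=\lambda^{-p}e^{i\lambda f}Dw_p .
\]
This error is $O(\lambda^{s-p})$ in $H^s$ for $s\ge0$. It belongs to the
range of $A_J$, since \eqref{eq:linearized} is solvable. The range is
closed, so for large $p$ the error is removed by a correction that is
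$O(\lambda^{-1})$ in $H^k$. Since $c(\zeta)^{-1}=-|\zeta|^{-2}c(\zeta)$,
this gives the first formula. The second equation is treated in the same
way with phase $-f$. Its right side has no term of order $\lambda$, so the
expansion starts at order $\lambda^{-1}$.

For $u\in\K'_J$ use the adjoint of $A_J$, which also has closed range. The
correction is then $O(\lambda^{-p})$ in $H^{1-k}$. On $W$ its image under
$D$ is minus the error above. For large $p$, interior elliptic estimates
make it $O(\lambda^{-1})$ uniformly on compact subsets of $W$.
\end{proof}

A \emph{pair} for $J$ consists of an element of $\K_J$ and an element of
$\K'_J$. We write it as $(\psi,\chi)$, ordered so that $\psi$ is even and
$\chi$ is odd.

\begin{lemma}[First and second variations]\label{lem:variations}
Let $(\psi,\chi)$ be a pair for $J\in\M$.
\begin{enumerate}
\item[(a)] $\Q(\psi,\kappa\hat\phi_\ell\chi)=0$ for all invariant $\kappa$
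and all invariant $\ell$ with compact support in $W$.
\item[(b)] If $n\ge2$, then for all $x\in W$, $\zeta\in N_x$ and
$\ell\in T_x^{0,1}M$,
\begin{equation}\label{eq:first-relation}
 \langle c(\zeta)\iota_\ell\psi(x),\iota_\ell\chi(x)\rangle=0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\in\K_J$ and $v\in\K'_J$ be the members of the pair. Since
$\rho(u_z)=0$, we have $\ip{Du_z,v}=0$. Since also $D_\phi u_z=0$,
\eqref{eq:exact} gives
\begin{equation}\label{eq:identity}
 z\ip{B\kappa u_z,v}+\bar z\ip{u_z,B\kappa v}
 +|z|^2\ip{\overline\kappa C\kappa u_z,v}=0 .
\end{equation}
The coefficients of $z$ and $\bar z$ are $\Q(\kappa\hat\phi_\ell u,v)$ and
$\Q(u,\kappa\hat\phi_\ell v)$. As $\Q$ is Hermitian, their vanishing
proves (a) for either ordering.

The coefficient of $z\bar z$ in \eqref{eq:identity} gives
\[
 \ip{\kappa u'',B^*v}+\ip{u',B\kappa v}+\ip{\overline\kappa C\kappa u,v}=0 .
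\]
Take $\kappa=e^{i\lambda f}$ and the continuation of
Lemma~\ref{lem:response}. The first term is $O(\lambda^{-1})$. By
Lemma~\ref{lem:symbols}, the second and third terms are, up to $O(1)$,
\[
 -i\lambda\int_M\frac{|\zeta(\ell)|^2}{|\zeta|^2}
   \langle c(\zeta)\iota_\ell u,\iota_\ell v\rangle\,dv
 \qquad\text{and}\qquad
 i\lambda\int_M|\ell|^2\langle c(\zeta)\iota_\ell u,\iota_\ell v\rangle\,dv .
\]
Dividing by $\lambda$ and letting $\lambda\to\infty$, we obtain
$\int_M\langle\Phi(\zeta,\ell)u,v\rangle\,dv=0$. The integrand is
invariant, and replacing $\ell$ by $a\ell$, for a real invariant cutoff
$a$, multiplies it by $a^4$. It therefore vanishes pointwise.

At a given $x\in W$, the values $\ell(x)$ and
$\zeta(x)\in N_x\setminus\{0\}$ are arbitrary. For $n\ge2$ the scalar
factor in \eqref{eq:Phi} is nonzero for a dense set of $\ell$. Hence
$\langle c(\zeta)\iota_\ell u,\iota_\ell v\rangle=0$ at $x$ for all
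$\ell$. Since $c(\zeta)$ is skew-adjoint, this proves (b) for either
ordering.
\end{proof}

\subsection{Propagation of pointwise relations}\label{subsec:propagation}

Equation \eqref{eq:first-relation} only couples components of adjacent
degrees. However, it holds for every $J\in\M$, so it can be differentiated
again. In this subsection $n\ge2$, and $x\in W$ is fixed.

Consider families of sesquilinear forms $T_j$ on $S_j^+\times S_j^-$,
depending smoothly on a compatible complex structure $j$ of the vector
space $T_xM$. Call such a family a \emph{relation} if
\[
 T_{J(x)}(\psi(x),\chi(x))=0
 \quad\text{for every }J\in\M\text{ and every pair }(\psi,\chi)
 \text{ for }J .
\]
For fixed $\nu\in\mathfrak n_x$ and $\ell\in\CC T_xM$, the operators
$c(\nu^{0,1})$ and $\iota_\ell$ act on $S_j$ and depend smoothly on $j$.
Only the $(0,1)$ part of $\ell$ contributes. In this sense
\eqref{eq:first-relation} is a relation.

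\begin{lemma}[Propagation]\label{lem:propagation}
If $T$ is a relation, $\nu\in\mathfrak n_x$ and $\ell\in\CC T_xM$, then
\[
 T\bigl(c(\nu^{0,1})\iota_\ell\,\cdot\,,\,\cdot\,\bigr)
 \qquad\text{and}\qquad
 T\bigl(\,\cdot\,,c(\nu^{0,1})\iota_\ell\,\cdot\,\bigr)
\]
are relations.
\end{lemma}
\begin{proof}
Fix $J\in\M$, a pair $(\psi,\chi)$, and $\ell\in T_x^{0,1}M$. Given
$\zeta\in N_x\setminus\{0\}$, choose an invariant real $f$ with $f(x)=0$
and $\db f(x)=\zeta$. Extend $\ell$ invariantly, with compact support in
$W\cap\{df\ne0\}$, and put $\phi=ze^{i\lambda f}\phi_\ell$. Because
$f(x)=0$, the form
\[
 T^z=T_{J_\phi(x)}(U_\phi\,\cdot\,,U_\phi\,\cdot\,)
\]
depends on $z$ and $\ell(x)$, but not on $\lambda$ or $\zeta$. Since
$J_\phi\in\M$, the continuations of Lemma~\ref{lem:response} satisfy
$T^z(\psi_z(x),\chi_z(x))=0$. Applying $\partial_z$ at $z=0$ gives, at $x$,
\[
 (\partial_zT^z)(\psi,\chi)+T(\psi',\chi)+T(\psi,\chi'')=0 .
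\]
Let $\lambda\to\infty$. By \eqref{eq:response},
\begin{equation}\label{eq:independent}
 \frac{\zeta(\ell)}{|\zeta|^2}\,T(c(\zeta)\iota_\ell\psi,\chi)
 =(\partial_zT^z)(\psi,\chi),
\end{equation}
and the right side is independent of $\zeta\in N_x\setminus\{0\}$.

By \eqref{eq:real}, $V_x$ has a complex basis $\zeta_1,\dots,\zeta_n$
contained in $N_x$. Let $\ell_1,\dots,\ell_n$ be the dual basis. For
$\ell=\ell_a$, taking $\zeta=\zeta_b$ with $b\ne a$ shows that the right
side of \eqref{eq:independent} is zero. Hence
$T(c(\zeta)\iota_{\ell_a}\psi,\chi)=0$ whenever $\zeta(\ell_a)\ne0$, and by
continuity for all $\zeta\in N_x$. Linearity in $\ell$ proves the first
assertion. Applying $\partial_{\bar z}$ instead of $\partial_z$ proves the
second.
\end{proof}

For $J\in\M$, let $\mathcal A$ be the unital complex algebra of
endomorphisms of $S_x$ generated by the $c(\zeta)\iota_\ell$ with
$\zeta\in N_x$ and $\ell\in T_x^{0,1}M$. Iterating
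Lemma~\ref{lem:propagation}, we find that every relation and every pair
satisfy
\begin{equation}\label{eq:algebra}
 T_{J(x)}(a\psi(x),a'\chi(x))=0\qquad\text{for all }a,a'\in\mathcal A .
\end{equation}
We keep the bases $\zeta_a$ and $\ell_a$ of the preceding proof.

\begin{lemma}[Standard spinors]\label{lem:standard}
If $\alpha\in S_x^-$ is nonzero, then $\zeta_1\in\mathcal A\alpha$. If
$\alpha\in S_x^+$ and $\alpha_{>0}\ne0$, then
$\zeta_1\wedge\zeta_2-\langle\zeta_2,\zeta_1\rangle\in\mathcal A\alpha$.
\end{lemma}
\begin{proof}
We claim that $\mathcal A$ contains every word
\[
 c(\xi_1)\cdots c(\xi_q)\,\iota_{t_1}\cdots\iota_{t_q},
 \qquad\xi_j\in N_x,\quad t_j\in T_x^{0,1}M .
\]
This is true for $q=1$. Multiply a word of length $q$ on the right by
$c(\xi)\iota_t$, and move $c(\xi)$ through the contractions using
\eqref{eq:clifford}. The result is, up to sign, a general word of length
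$q+1$, plus a linear combination of words of length $q$. The claim follows
by induction.

Let $q\ge1$ be the highest degree occurring in $\alpha$. Choose the $t_j$
so that $\iota_{t_1}\cdots\iota_{t_q}\alpha=1$. Then $\mathcal A\alpha$
contains $c(\xi_1)\cdots c(\xi_q)1$ for all $\xi_j\in N_x$. Since
$c(\xi)^2=-|\xi|^2$, it contains $c(\zeta_1)1$ if $q$ is odd, and
$c(\zeta_1)c(\zeta_2)1$ if $q$ is even. These are the stated elements.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}\label{subsec:conclusion}

\begin{proof}
Let $J\in\M$, and let $(\psi,\chi)$ be a pair for $J$.

\emph{Step 1: at each $x\in W$, either $\psi_{>0}(x)=0$ or $\chi(x)=0$.}
For $n=1$ there is nothing to prove. Let $n\ge2$ and suppose that both are
nonzero. Apply \eqref{eq:algebra} and Lemma~\ref{lem:standard} to the
relation \eqref{eq:first-relation} with $\zeta=\zeta_2$ and $\ell=\ell_1$.
We obtain
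\[
 0=\bigl\langle c(\zeta_2)\iota_{\ell_1}(\zeta_1\wedge\zeta_2),
 \iota_{\ell_1}\zeta_1\bigr\rangle
 =\langle c(\zeta_2)\zeta_2,1\rangle=-|\zeta_2|^2,
\]
a contradiction.

\emph{Step 2: at each $x\in W$, either $\psi_0(x)=0$ or $\chi_1(x)=0$.}
On the invariant open set $\Omega=\{x\in W:\chi_1(x)\ne0\}$, Step~1 shows
that $\psi$ is a section $s$ of $E$. The equation $D\psi=0$ reads
$\db s=0$ there. For $\ell$ supported in $\Omega$,
Lemma~\ref{lem:variations}(a) and \eqref{eq:Q} give
\begin{equation}\label{eq:degree-zero}
 0=\Q(s,\kappa\hat\phi_\ell\chi)
  =\int_M\overline\kappa\,\bigl(\nabla s,\theta_\ell\otimes\chi_1(\ell)\bigr)\,dv .
\end{equation}
As $\kappa$ is an arbitrary invariant function,
$(\nabla s,\theta_\ell\otimes\chi_1(\ell))$ vanishes at each point of
$\Omega$ for every $\ell$. It is a product of two antilinear functions of
$\ell$, one of which is nonzero because $\chi_1\ne0$. The other therefore
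vanishes, which means that $\nabla^{1,0}s=0$. Thus $\nabla s=0$ on
$\Omega$. Since the curvature of $E$ vanishes nowhere, $s=0$ on $\Omega$.

\emph{Step 3: at each $x\in W$, either $\psi(x)=0$ or $\chi(x)=0$.}
For $n=1$ this is Step~2. Let $n\ge2$. Step~2 holds for all $J\in\M$ and
all pairs, so $\langle\psi_0,\iota_{\ell_1}\chi_1\rangle$ is a relation. If
$\chi(x)\ne0$, then \eqref{eq:algebra} and Lemma~\ref{lem:standard} allow
us to replace $\chi(x)$ by $\zeta_1$ in it. This gives $\psi_0(x)=0$, and
Step~1 gives $\psi(x)=0$.

\emph{Step 4: unique continuation.}
Suppose that $0\ne u\in\K_J$, and let $v\in\K'_J$. By
Theorem~\ref{thm:input}(c), $u$ is nonzero on a dense set. Step~3 shows
that $v=0$ on $W$, and hence on $O\setminus Z$. Thus $v|_O$ is supported
on $Z$. Locally it is a finite sum of normal derivatives of $\delta_Z$
with distributional coefficients. If it is nonzero, let $q\ge0$ be the
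highest normal order, and let $p(\nu)\ne0$ be the corresponding
homogeneous polynomial in the conormal variable. The part of normal order
$q+1$ of $Dv$ is $c(\nu^{0,1})p(\nu)$, which is nonzero by
\eqref{eq:clifford}. This is impossible, since $Dv$ is a linear
combination of the $\eta_j\delta_Z$.

Hence $v=0$ on $O$. It follows that $Dv=0$ on all of $M$, and unique
continuation gives $v=0$. So $\K'_J=0$ whenever $\K_J\ne0$, which proves
the proposition.
\end{proof}

\section{Generic vanishing and symplectic quantization}
\label{sec:applications}

Proposition~\ref{prop:rank} with no border gives the vanishing theorem.
For the main theorem we use it twice: first on the reduction, and then on
$M$, with the border supplied by the reduced kernel.

\subsection{Proof of Theorem~\ref{thm:vanishing}: weight spaces}

\begin{proof}
An effective torus action on a connected manifold has a free orbit, and
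the orbits of a Hamiltonian torus action are isotropic. Fix $m\ge1$ and a
weight. The sections of $S\otimes L^m$ of that weight are the invariant
sections of $S\otimes E$, where $E$ is $L^m$ with its action twisted by a
character. Apply Proposition~\ref{prop:rank} with $Z=\varnothing$ and
$O=M$. It shows that the set of $J$ for which $D^+_{J,m}$ is injective or
surjective on this weight space is dense. The set is open, because both
properties of Fredholm operators are open. Intersecting over the countably
many degrees and weights proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the canonical map}
\label{subsec:main-proof}

\begin{proof}
\emph{Density.} Fix $m$ and a nonempty open subset of $\J$. By
Theorem~\ref{thm:input}(a), $M_G$ is connected. If it is a point, the
reduced kernel is even. Otherwise apply Proposition~\ref{prop:rank} to
$M_G$, with the trivial group, $E=L_G^m$ and $Z=\varnothing$, and then
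apply Lemma~\ref{lem:lift}. In both cases the open set contains a $J_0$
with $\Ker D^{-\epsilon}_{(J_0)_G,m}=0$ for some sign $\epsilon$.

Choose an orthonormal basis $\tau_1,\dots,\tau_r$ of
$\Ker D^{\epsilon}_{(J_0)_G,m}$, so that $r=\epsilon\RR(M_G,L_G^m)$. Take
$Z=P$ and $E=L^m$, and choose $O$ as in Section~\ref{subsec:conormal}. Let
$\eta_j$ be the horizontal lift of $\tau_j$. Let $dv_P$ be the product of
the Liouville density of $M_G$ with the invariant probability measures on
the orbits. Every admissible $J$ has $J_G=(J_0)_G$, and
\begin{equation}\label{eq:border}
 \rho(u)=\bigl(\ip{r_Ju,\tau_j}\bigr)_{j=1}^r .
\end{equation}
Thus $\rho$ represents $\sigma_{J,m}$ on $(\Ker D^\epsilon_{J,m})^G$. By
Theorem~\ref{thm:input}(b), the index of $A_J$ is
\[
 \epsilon\RR(M_G,L_G^m)-r=0 .
\]
Proposition~\ref{prop:rank} therefore gives an admissible $J$ in our open
set for which $A_J$ is bijective. Surjectivity of the first component of
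$A_J$ gives $(\Ker D^{-\epsilon}_{J,m})^G=0$. Bijectivity of $A_J$ shows
that $\rho$ maps $(\Ker D^\epsilon_{J,m})^G$ isomorphically onto $\CC^r$.
Hence $J\in\J_m$.

\emph{Openness.} If $J\in\J_m$, there is a sign $\epsilon$ such that
$D^\epsilon_{J_G,m}$ and the invariant part of $D^\epsilon_{J,m}$ are both
surjective. This persists for nearby structures. Under the identifications
$U_\phi$, the two kernels then vary continuously in $H^k$, and hence in
$\mathscr C^0$. So the map \eqref{eq:sigma} varies continuously and remains
bijective.

The last assertion of the theorem follows from Baire's theorem.
\end{proof}

\section{Examples and exceptional structures}\label{sec:examples}

Section~\ref{subsec:kahler} proves Theorem~\ref{thm:failure}(a) and
exhibits failures of surjectivity and of injectivity near a K\"ahler
surface. The remaining subsections prove part (b). We first create a defect
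by adding a potential to the Dirac operator, and then imitate that
potential by oscillations of $J$.

\subsection{Perturbations of K\"ahler structures}\label{subsec:kahler}

\begin{proof}[Proof of Theorem~\ref{thm:failure}\textup{(a)}]
Apply Proposition~\ref{prop:rank} with $Z=P$ and $r=0$. The resulting $J$
equals $J_0$ near $P$, so the target of $\sigma_{J,m}$ still contains both
parities. Its source has pure parity, and $\sigma_{J,m}$ preserves parity.
\end{proof}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$, let
$p\in\Sigma$, and take
\[
 M=\Sigma\times\mathbb P^1,\qquad
 L=\mathcal O(p)\boxtimes\mathcal O(2),
\]
with an invariant product metric of positive curvature. The circle rotates
$\mathbb P^1$, with weights $-1,0,1$ on $H^0(\mathcal O(2))$. Then
$M_G=\Sigma$ and $L_G=\mathcal O(p)$. For $1\le m\le g-1$, both
$H^0(\mathcal O(mp))$ and $H^1(\mathcal O(mp))$ are nonzero by
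Riemann--Roch. In each of these degrees, surjectivity fails for structures
that are arbitrarily close to the K\"ahler one and equal to it near $P$.

Injectivity can fail too. Take $g=2$ and $m=1$. By the K\"unneth formula,
the invariant kernel of the K\"ahler structure is spanned by a holomorphic
section $s$ and a harmonic $(0,1)$-form $\chi$. For small $\phi$, the Schur
complement of $D_\phi^+$ with respect to $\CC s$ and $\CC\chi$ is a smooth
complex function $\delta(\phi)$. It vanishes exactly when the invariant
kernel is nonzero. Since $\hat\phi s=0$, its differential at $0$ is the
antilinear map $\phi\mapsto\Q(s,\hat\phi\chi)$. By the argument following
\eqref{eq:degree-zero}, this is nonzero on some $\phi_*$ supported off $P$.

Since $\RR(\Sigma,\mathcal O(p))=0$, Theorem~\ref{thm:vanishing} and
Lemma~\ref{lem:lift} give $\phi_j\to0$ whose reduced kernels are zero. By
the implicit function theorem there are $z_j\to0$ with
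$\delta(\phi_j+z_j\phi_*)=0$. For the corresponding structures, the
canonical map sends a two-dimensional space to the zero space.

\subsection{A potential that creates a defect}

From now on the hypotheses of Theorem~\ref{thm:failure}(b) hold. If
$\sigma_{J_0,m}$ is not bijective there is nothing to prove, and if the
reduced kernel contains both parities then part (a) applies. So we may
assume that $J_0\in\J_m$. As $\RR(M_G,L_G^m)\ge0$, both kernels are even.
Put $D=D_{J_0,m}$ and define $\rho$ by \eqref{eq:border}. Since $P$ is a
hypersurface, $\rho$ is bounded on $H^1$, and
\[
 A=(D^+,\rho):(H^1)^G\longrightarrow(L^2)^G\oplus\CC^r
\]
is an isomorphism. Fix a point $x\notin P$ with trivial stabilizer. A
\emph{potential} is a smooth invariant bundle map $S^+\to S^-$ supported
near the orbit of $x$ and away from $P$.

\begin{lemma}\label{lem:potential}
Every invariant neighborhood of $x$ supports a potential $X$ such that $X$
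annihilates $\Lambda^0V$ and $(D^++X,\rho)$ is not injective.
\end{lemma}
\begin{proof}
Near the orbit of $x$, the quotient $M/G$ is a manifold of dimension
$2n-1$, on which $D$ induces an operator of Dirac type. Choose coordinates
$y$ centered at that orbit and orthonormal there, and identify $y$ with an
element of $\mathfrak n_x$. Fix $0\ne\alpha\in\Lambda^3V_x$. A local
parametrix gives an even distribution $\Gamma$, compactly supported in the
chart and smooth for $y\ne0$, such that $D\Gamma-\alpha\delta_0$ is smooth
and
\[
 \Gamma(y)=\gamma\,|y|^{1-2n}c(y^{0,1})\alpha+o(|y|^{2-2n}),
 \qquad\gamma\ne0 .
\]
After subtracting the smooth form $A^{-1}(D\Gamma-\alpha\delta_0,0)$, we
have $D\Gamma=\alpha\delta_0$ and $\rho(\Gamma)=0$, with the same leading
term. The form $c(y^{0,1})\alpha$ has norm $|y^{0,1}|\,|\alpha|$ and
involves only degrees two and four. Hence $\Gamma_{>0}$ has no zero on a
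small punctured ball.

Modify $\Gamma$ in a smaller ball to obtain a smooth form $u$. The bundle
$S^+/\Lambda^0V$ has real rank $2^n-2$, which exceeds $2n-1$ because
$n\ge3$. By transversality we may arrange that $u_{>0}$ has no zero on the
ball. Put
\[
 X\beta=-|u_{>0}|^{-2}\langle\beta,u_{>0}\rangle\,Du
\]
on the ball, and extend $X$ by zero. Then $(D+X)u=0$ and $\rho(u)=0$.
\end{proof}

Call a continuous family of bounded operators, parametrized by a closed
disc, \emph{stably singular} if every continuous family sufficiently close
to it in the uniform norm has a noninvertible member. This property is
open, and it is unchanged by composition with a continuous family of
isomorphisms.

For $X$ as in Lemma~\ref{lem:potential}, the family $(D^++zX,\rho)$ is a
holomorphic compact perturbation of $A$. It is invertible at $z=0$, so
$z=1$ is an isolated point of noninvertibility. Near $z=1$ the determinant
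of a Schur complement is a holomorphic function with an isolated zero. Its
winding number on a small circle is positive, and this persists under
small continuous perturbations. Therefore
\begin{equation}\label{eq:stable}
 (D^++zX,\rho)\text{ is stably singular on a small disc around }z=1 .
\end{equation}

\subsection{Averaging and brackets of potentials}

Fix a compact invariant set $K$ in a small neighborhood of the orbit of
$x$. A \emph{phase} is an invariant real function with no critical point
on $K$. In the next lemma, all terms added to $D^+$ are invariant and
supported in $K$. Their coefficients depend continuously, in the $\Ci$
topology, on a parameter $z$ in a closed disc, and all bounds are uniform
in $z$. The phases do not depend on $z$.

\begin{lemma}[Averaging]\label{lem:averaging}
Consider finite sums
\[
 D_\lambda=D^++X_0+\sum_\alpha e^{i\lambda f_\alpha}
 \bigl(\lambda^{1/2}X_\alpha+\lambda^{-1/2}Y_\alpha\bigr)
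 +\sum_\gamma e^{i\lambda g_\gamma}X'_\gamma+R_\lambda .
\]
Here $X_0,X_\alpha,X'_\gamma$ are potentials and the $Y_\alpha$ are
first-order operators. The $f_\alpha$ and $g_\gamma$ are phases, and each
$f_\alpha+f_\beta$ is zero or a phase. The operator $R_\lambda$ has
first-order coefficients $O(\lambda^{-1})$ and zeroth-order coefficients
$O(\lambda^{-1/2})$ in the supremum norm. Put
\[
 w_\beta=i\,c(\db f_\beta)^{-1}X_\beta,\qquad
 X_\infty=X_0+\sum_{f_\alpha+f_\beta=0}
 \bigl(X_\alpha+i[Y_\alpha,f_\beta]\bigr)w_\beta .
\]
If $(D^++X_\infty,\rho)$ is stably singular, then so is $(D_\lambda,\rho)$
for large $\lambda$.
\end{lemma}
\begin{proof}
Put
\[
 h_\lambda=1+\lambda^{-1/2}\sum_\beta e^{i\lambda f_\beta}w_\beta
 +\lambda^{-1}\sum_ge^{i\lambda g}w'_g ,
\]
where $g$ runs over the $g_\gamma$ and the nonzero $f_\alpha+f_\beta$. The
first-order coefficients of $D_\lambda h_\lambda$ converge uniformly to
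those of $D^+$. In its zeroth-order coefficient, the terms of size
$\lambda^{1/2}$ cancel by the definition of $w_\beta$. Apart from the
contribution of $D^+$, the terms of size one are
\[
 X_0+\sum_{\alpha,\beta}e^{i\lambda(f_\alpha+f_\beta)}
 \bigl(X_\alpha+i[Y_\alpha,f_\beta]\bigr)w_\beta
 +\sum_\gamma e^{i\lambda g_\gamma}X'_\gamma
 +i\sum_ge^{i\lambda g}c(\db g)w'_g ,
\]
and the rest is $O(\lambda^{-1/2})$. Since $c(\db g)$ is invertible on
$K$, we can choose the $w'_g$, supported in $K$, to cancel all the
oscillating terms. Then $D_\lambda h_\lambda\to D^++X_\infty$ in the norm
of operators from $H^1$ to $L^2$, uniformly in $z$. For large $\lambda$,
$h_\lambda$ is a bundle automorphism equal to the identity near $P$. Hence
it is an automorphism of $(H^1)^G$ with $\rho h_\lambda=\rho$, and the
lemma follows.
\end{proof}

For $Y,Y'\in\Hom(S_x^+,S_x^-)$ and $\zeta\in N_x\setminus\{0\}$, define
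the bracket
\[
 \{Y,Y'\}_\zeta=Yc(\zeta)Y'-Y'c(\zeta)Y .
\]

\begin{lemma}[Generation]\label{lem:generation}
The maps $\Phi(\zeta,\ell)|_{S_x^+}$, with $\zeta\in N_x\setminus\{0\}$,
and their iterated brackets span $\Hom(S_x^+/\Lambda^0V_x,S_x^-)$ over
$\mathbb R$.
\end{lemma}
\begin{proof}
All these maps annihilate $\Lambda^0V_x$. Let $\mathcal P$ be their real
span. For a unit vector $\ell$, let $V'\subset V_x$ be its annihilator, and
let $\zeta'$ denote the orthogonal projection of $\zeta$ to $V'$. Since
$G=S^1$, the space $N_x$ is a real hyperplane. So $N_x$ projects onto $V'$
for a dense set of unit vectors $\ell$. Fix one of them.

For an odd endomorphism $Y$ of $\Lambda V'$, put
$\widetilde Y=\iota_\ell^*Y\iota_\ell$. On $\Lambda V'$ we have
$\iota_\ell^*c(\zeta)=\iota_\ell^*c(\zeta')$ and
$\iota_\ell c(\zeta)\iota_\ell^*=-c(\zeta')$. Thus $\Phi(\zeta,\ell)$ is a
positive multiple of $\iota_\ell^*\,ic(\zeta')\,\iota_\ell$ when
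$\zeta'\ne0$, and
\[
 \{\widetilde Y,\widetilde Y'\}_\zeta
 =-\iota_\ell^*\bigl(Yc(\zeta')Y'-Y'c(\zeta')Y\bigr)\iota_\ell .
\]
Let $c_1,\dots,c_{2n-2}$ be the Clifford generators of a real orthonormal
basis of $V'$. Let $Y$ be a nonzero self-adjoint multiple of an odd
monomial, and let $c_a,c_b$ be distinct generators not occurring in it.
Then
\[
 Yc_a(ic_b)-(ic_b)c_aY=2iYc_ac_b
\]
is again nonzero and self-adjoint. Starting from the $ic_a$, we obtain by
induction a nonzero self-adjoint multiple of every odd monomial. These
form a real basis of the odd self-adjoint endomorphisms of $\Lambda V'$.

Every linear map from the odd to the even part of $\Lambda V'$ is the
restriction of an odd self-adjoint endomorphism. Hence $\mathcal P$
contains the complex space $\iota_\ell^*\Hom(S_x^-,S_x^+)\iota_\ell$. By
continuity this holds for all $\ell$. By polarization, $\mathcal P$
contains $\iota_{\ell'}^*\Hom(S_x^-,S_x^+)\iota_\ell$ for all
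$\ell,\ell'$. The common kernel of the $\iota_\ell$ is $\Lambda^0V_x$, and
the spaces $\iota_{\ell'}^*S_x^+$ span $S_x^-$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}(b): realizing the potential}

\begin{proof}
By Lemma~\ref{lem:generation}, choose a real basis of
$\Hom(S_x^+/\Lambda^0V_x,S_x^-)$ consisting of maps $\Phi(\zeta,\ell)$ and
their iterated brackets. Extend each $\zeta$ that occurs to $\db f$, with
$f$ real and invariant, and extend each $\ell$ invariantly. On a small
invariant neighborhood $W'$ of $x$, these functions have no critical
points and the extended maps form a real frame. Take $X$ from
Lemma~\ref{lem:potential} with compact support in $W'$. By
\eqref{eq:stable}, we have a stably singular family whose potential is a
finite sum of iterated brackets with real coefficient functions. The
coefficients are invariant, compactly supported in $W'$, and continuous in
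$z$.

\emph{Removing the brackets.} Consider a term $a\{Y,Y'\}_\zeta$ with
$\zeta=\db f$. Let $a_2$ be an invariant cutoff in $W'$ equal to one on the
supports of $a$ for all $z$, and put $a_1=a|\zeta|^2/2$ and
$X_\pm=a_1Y\pm ia_2Y'$. Replace the term by
\[
 \lambda^{1/2}\bigl(e^{i\lambda f}X_++e^{-i\lambda f}X_-\bigr)
 =2\lambda^{1/2}\bigl(a_1\cos(\lambda f)\,Y-a_2\sin(\lambda f)\,Y'\bigr).
\]
Its contribution to $X_\infty$ in Lemma~\ref{lem:averaging} is
\[
 iX_-c(\zeta)^{-1}X_+-iX_+c(\zeta)^{-1}X_-
 =2a_1a_2|\zeta|^{-2}\{Y,Y'\}_\zeta=a\{Y,Y'\}_\zeta .
\]
Fixing a large $\lambda$, we obtain a stably singular family of the same
kind with one bracket operation fewer. After finitely many steps, the
potential is a sum of terms $a\,\Phi(\db f,\ell)$.

If $b$ is a cutoff equal to one on the supports of $a$, then
$a=(b+a/4)^2-(b-a/4)^2$. Also $\Phi(t\zeta,\ell)=t\Phi(\zeta,\ell)$ for
real $t\ne0$. We may therefore write the potential as
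\begin{equation}\label{eq:sum}
 \sum_ja_j^2\,\Phi(\zeta_j,\ell_j),\qquad\zeta_j=\db f_j,
\end{equation}
with real $a_j$. Replace $(f_j,a_j)$ by $(t_jf_j,t_j^{-1/2}a_j)$, for
positive constants $t_j$ increasing sufficiently fast. This leaves
\eqref{eq:sum} unchanged and makes $f_j\pm f_{j'}$ a phase whenever
$j\ne j'$.

\emph{Passing to almost complex structures.} Put
\[
 \phi=\lambda^{-1/2}\sum_ja_je^{i\lambda f_j}\phi_{\ell_j},
\]
and expand \eqref{eq:Dphi} in powers of $\phi$ and $\overline\phi$. By
Lemma~\ref{lem:symbols}, the terms of degree one are
\[
 \sum_je^{i\lambda f_j}\bigl(-i\lambda^{1/2}a_j\zeta_j(\ell_j)\iota_{\ell_j}
 +\lambda^{-1/2}B_{\ell_j}a_j\bigr)
 +\sum_je^{-i\lambda f_j}\lambda^{-1/2}a_jB_{\ell_j}^* .
\]
A term of degree $q$ has first-order coefficients $O(\lambda^{-q/2})$ and
zeroth-order coefficients $O(\lambda^{1-q/2})$. For $q\ge3$ it is thus a
remainder of the type $R_\lambda$. Modulo such remainders, the terms of
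degree two are potentials oscillating with phases of the form
$f_j+f_{j'}$ or $f_j-f_{j'}\ne0$, together with the nonoscillating term
\[
 X_0=i\sum_ja_j^2[C_{\ell_j},f_j]
 =i\sum_ja_j^2|\ell_j|^2\,\iota_{\ell_j}^*c(\zeta_j)\iota_{\ell_j}.
\]
So Lemma~\ref{lem:averaging} applies to $D_\phi^+$, with
\[
 X_\infty=X_0+i\sum_ja_j^2|\zeta_j(\ell_j)|^2\,
 \iota_{\ell_j}^*c(\zeta_j)^{-1}\iota_{\ell_j}.
\]
By \eqref{eq:Phi} this is the potential \eqref{eq:sum}. Consequently, for
every large $\lambda$ there is a value of $z$ for which $(D_\phi^+,\rho)$
is not invertible.

This operator has index zero, so it has a nonzero kernel element $u$. The
structure $J=(J_0)_\phi$ equals $J_0$ near $P$, and $U_\phi u$ is a nonzero
element of $\Ker\sigma_{J,m}$. Finally, $\phi=O(\lambda^{-1/2})$ uniformly
on $M$ and in $z$, so $J$ is as close to $J_0$ in $\mathscr C^0$ as we
wish.
\end{proof}

\end{document}
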